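\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dnn}{\mathrm{N}}
\newcommand{\nndist}{\mathbf{d}_{\mathrm{N}}}
\newcommand{\sqdist}{\mathbf{d}_{\mathrm{sq}}}
\newcommand{\hdist}{\mathbf{d}_{H}}
\newcommand{\nnlen}{\ell_{\mathrm{N}}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Approximating Nearest Neighbor Distances\\ in Low and High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nearest neighbor metric of a set $P$ of $n$ points in $\R^d$ measures a path by integrating the distance to $P$ along it. Cohen et al.\ approximated the distance between any two points of the space within a factor $1+\eps$ in time $\eps^{-O(d)}n\log n$. For two points of $P$, Chu, Miller and Sheehy gave an exact formula and a spanner with $O(n\eps^{-d/2})$ edges.

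For fixed $d$, we build a spanner with $O(n\eps^{-d/4})$ edges, show that the coefficient $1/4$ is optimal, and approximate the distance between any two points of the space in expected time $O(n\log n+n\eps^{-d/4})+\eps^{-O(d)}$. For arbitrary $d$, we give an algorithm with running time $O(dn^2)+n^{O(1/\sqrt{\eps})}$. Under the Exponential Time Hypothesis, the exponent $1/\sqrt{\eps}$ is optimal up to a polylogarithmic factor, and no algorithm is polynomial in $n$, $d$ and $1/\eps$ unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A metric that is meant for clustering should make it cheap to travel near the data and expensive to cross empty space. Cohen, Fasy, Miller, Nayyeri, Sheehy and Velingker~\cite{CFM} studied a basic metric of this kind. Given a set $P\subset\R^d$ of $n\ge2$ \emph{sites}, let $\dnn(z)$ be the Euclidean distance from $z$ to $P$. The \emph{$\dnn$-length} of a path and the \emph{nearest neighbor distance} between $x,y\in\R^d$ are
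\[
\nnlen(\gamma)=\int \dnn(\gamma(t))\,|\gamma'(t)|\,dt,
\qquad
\nndist(x,y)=\inf_{\gamma\text{ from }x\text{ to }y}\nnlen(\gamma).
\]
The main theorem of~\cite{CFM} gives a $(1+\eps)$-approximation of $\nndist(x,y)$ in time $\eps^{-O(d)}n\log n$. That paper closes by asking about the exponential dependence on $d$.

When $x$ and $y$ are sites, much more is now known. Chu, Miller and Sheehy~\cite{CMS} proved that $\nndist$ is then a shortest path distance in a graph on $P$. It can therefore be computed exactly in time $O(dn^2)$. For fixed $d$, they also approximate it in time $O(n\log n+n\eps^{-d/2}\log(1/\eps))$. These results do not cover other endpoints, for which shortest paths are curved and may avoid the sites altogether.

In this paper, we halve the exponent $d/2$ and allow arbitrary endpoints. We then remove the exponential dependence on $d$, and determine almost exactly what its removal costs.

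\subsection{Overview}

In Section~\ref{sec:spanner}, we construct a spanner by random sampling. A long edge can be dropped if a detour through a sampled site is nearly as short, and we show that the remaining edges lie in few thin tubes.

\begin{theorem}\label{thm:spanner}
Fix $d\ge2$ and let $0<\eps<1$. The nearest neighbor metric on $P$ has a $(1+\eps)$-spanner with $O(n\eps^{-(d-1)/4}\log(2/\eps))$ edges, which can be computed in expected time $O(n\log n+n\eps^{-(d-1)/4}\log(2/\eps))$. For $d\ge4$, some sets $P$ require $\Omega(n\eps^{-(\lfloor d/2\rfloor-1)/2})$ edges.
\end{theorem}

The exponent in the lower bound is $(d-2)/4$ for even $d$ and $(d-3)/4$ for odd $d$. In Section~\ref{sec:low}, we attach arbitrary endpoints to the spanner at an additive cost.

\begin{theorem}\label{thm:low}
Fix $d\ge2$. For any $x,y\in\R^d$ and $0<\eps<1$, a $(1+\eps)$-approximation of $\nndist(x,y)$ can be computed in expected time
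\[
O\big(n\log n+n\eps^{-(d-1)/4}\log(2/\eps)\big)+\eps^{-O(d)}.
\]
The last term is not needed if $x,y\in P$.
\end{theorem}

In Section~\ref{sec:high}, the dimension is part of the input. We route paths through Steiner points that are combinations of only $O(1/\sqrt\eps)$ input points.

\begin{theorem}\label{thm:high}
For any $d$, any $x,y\in\R^d$ and $0<\eps<1$, a $(1+\eps)$-approximation of $\nndist(x,y)$ can be computed deterministically in time $O(dn^2)+n^{O(1/\sqrt\eps)}$, where the implied constants are absolute.
\end{theorem}

In view of the exact algorithm for sites, one would hope for a running time polynomial in $n$, $d$ and $1/\eps$. In Section~\ref{sec:hard}, we rule this out and show that Theorem~\ref{thm:high} is close to optimal.

\begin{theorem}\label{thm:hard}
Consider algorithms that $(1+\eps)$-approximate $\nndist(x,y)$ for rational inputs $P,x,y$.
\begin{enumerate}
\item Unless $\mathrm{P}=\mathrm{NP}$, no such algorithm runs in time polynomial in the input size and $1/\eps$.
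\item Under the Exponential Time Hypothesis (ETH), there is a constant $C$ such that no such algorithm runs in time $f(\eps)\,(nd)^{\eps^{-1/2}/\log^C(1/\eps)}$ for all small $\eps$, for any computable $f$.
\end{enumerate}
Both statements hold for coordinates with $O(\log n)$ bits.
\end{theorem}

\section{Related Work}

\paragraph{The nearest neighbor metric.}
Cohen et al.~\cite{CFM} proved that on the sites, $\nndist$ is within a factor of three of a scaled edge-squared metric, and Chu et al.~\cite{CMS} proved equality. We use this equality as a black box. The spanner of~\cite{CMS}, with $O(n\eps^{-d/2})$ edges, is the sparsest earlier one that we know for general point sets with $d\ge3$. In the plane, the Gabriel graph is an exact spanner of linear size, so there Theorem~\ref{thm:spanner} gives nothing new. For comparison, Euclidean spanners may need $\Omega(n\eps^{-(d-1)})$ edges~\cite{LS}.

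\paragraph{Dimension reduction.}
Cohen et al.\ suggest Johnson--Lindenstrauss projections as a way to handle large $d$. Kirszbraun's extension theorem, used as in~\cite{CMS}, shows that such a projection of $P\cup\{x,y\}$ nearly preserves $\nndist(x,y)$. Substituting $d=O(\eps^{-2}\log n)$ into the bound of~\cite{CFM} gives $n^{O(\eps^{-2}\log(1/\eps))}$. Theorem~\ref{thm:high} should be measured against this bound.

\paragraph{Computational geometry.}
Our spanner uses well-separated pairs~\cite{CK}, and it joins clusters through their extreme points, as in~\cite{CK93}. The sampling analysis is in the style of Clarkson and Shor~\cite{CS}, and the bounding boxes are those of Barequet and Har-Peled~\cite{BH}. The lower bound uses Lenz's classical configuration for unit distances. The exponent $d/4$ is familiar from the approximate bichromatic closest pair problem, which Arya, da Fonseca and Mount~\cite{AFM} solve in expected time $O(n\eps^{-d/4-\alpha})$ for any $\alpha>0$; see also Chan~\cite{Chan}. A spanner as in Theorem~\ref{thm:spanner} contains an approximate closest pair for every coloring of $P$ at once.

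\paragraph{Hardness of approximation.}
We reduce from constraint satisfaction, encoding values by orthonormal vectors in the usual way. The ETH bound rests on a theorem of Bafna, Karthik and Minzer~\cite{BKM}, which sharpens one of Guruswami, Lin, Ren, Sun and Wu~\cite{GLRSW}.

\section{Preliminaries}

Our algorithms use a real RAM with the floor and exponential functions, and with hashing. It suffices to achieve a factor $1+O(\eps)$, since $\eps$ can be rescaled. Implied constants may depend on $d$ in Sections~\ref{sec:spanner} and~\ref{sec:low} only.

\subsection{Metrics}

The \emph{edge-squared metric} $\sqdist$ is the shortest path metric of the complete graph on $P$ with weights $|p-q|^2$. A \emph{$t$-spanner} is a subgraph $H$ whose path metric satisfies $\hdist\le t\,\sqdist$.

\begin{theorem}[Chu, Miller and Sheehy~\cite{CMS}]\label{thm:cms}
For all $p,q\in P$, we have $\nndist(p,q)=\sqdist(p,q)/4$.
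\end{theorem}

The function $\dnn$ is $1$-Lipschitz. Hence $\dnn^2/2$ changes by at most $\nnlen(\gamma)$ along a path $\gamma$, and a site nearest to $z$ is at distance $\dnn(z)^2/2$ from $z$ in the metric $\nndist$. Also, for $0\le s\le|u-v|$,
\begin{equation}\label{eq:short}
s\dnn(u)-s^2/2\ \le\ \nndist(u,v)\ \le\ \lambda(u,v):=|u-v|\,\big(\dnn(u)+|u-v|\big).
\end{equation}
In particular, if $|u-v|\le\eps\dnn(u)$, then $\lambda(u,v)$ is a $(1+O(\eps))$-approximation of $\nndist(u,v)$. Otherwise, $\nndist(u,v)\ge\eps\dnn(u)^2/2$.

\subsection{The Action of a Path}

Following the classical principle of Maupertuis and Jacobi, we replace length by action. A \emph{schedule} is a measurable function $p:[0,T]\to P$. For a path $\gamma:[0,T]\to\R^d$ with square-integrable derivative, let
\[
\act(\gamma,p)=\frac12\int_0^T\big(|\gamma'|^2+|\gamma-p|^2\big)\,dt .
\]
Then $\nnlen(\gamma)\le\act(\gamma,p)$, with equality if $|\gamma'|=\dnn(\gamma)$ and $p(t)$ is always a site nearest to $\gamma(t)$. Let $F_T(u,v)\ge\nndist(u,v)$ be the least action over all schedules and all paths from $u$ to $v$ on $[0,T]$. The minimum is attained, by the direct method applied to $\int(|\gamma'|^2+\dnn(\gamma)^2)$. In an \emph{optimal pair} $(\gamma,p)$, we may assume that $p(t)$ is nearest to $\gamma(t)$ for all $t$. Slowing a path down shows that $F_{\theta T}\le\theta F_T$ for $\theta\ge1$.

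For a fixed schedule, the action is a convex quadratic function of the path. Its minimizer $\gamma_p$ solves $\gamma''=\gamma-p$, so
\begin{equation}\label{eq:green}
\gamma_p(t)=\frac{u\sinh(T-t)+v\sinh t}{\sinh T}+(Gp)(t),
\qquad (Gp)(t)=\int_0^T G(s,t)\,p(s)\,ds,
\end{equation}
where $G(s,t)=G(t,s)=\sinh s\,\sinh(T-t)/\sinh T$ for $s\le t$. Note that $0\le G(s,t)\le e^{-|s-t|}$. If $\xi(0)=\xi(T)=0$ and $\|\xi\|^2=\int(|\xi'|^2+|\xi|^2)$, then
\begin{equation}\label{eq:pyth}
\act(\gamma_p+\xi,p)=\act(\gamma_p,p)+\tfrac12\|\xi\|^2 .
\end{equation}
The action is a sum over coordinates. A coordinate, or group of coordinates, in which $u$ and $v$ vanish contributes
\begin{equation}\label{eq:zero}
\frac12\int|p(t)|^2\,dt-\frac12\iint G(s,t)\ip{p(s)}{p(t)}\,ds\,dt
\end{equation}
to $\act(\gamma_p,p)$.

\subsection{Bounding the Duration}

Let $F(u,v)=\inf\{F_T(u,v):0<T\le3/\eps\}$. Both of our algorithms rely on the following reduction to paths of bounded duration.

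\begin{lemma}\label{lem:ends}
For $x\ne y$, the number
\[
\min\Big\{F(x,y),\ \min_{q,q'\in P}\big(F(x,q)+\nndist(q,q')+F(y,q')\big)\Big\}
\]
lies between $\nndist(x,y)$ and $(1+4\eps)\nndist(x,y)$.
\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. Let $D=\nndist(x,y)$ and $r^2=\eps D$, and take an $(x,y)$-path of $\dnn$-length at most $(1+\eps)D$. Traverse any subpath on which $\dnn\ge r$ with speed $\dnn$. Its action equals its $\dnn$-length, and its duration is at most $2D/r^2=2/\eps$. This proves the lemma if $\dnn>r$ on the whole path.

Otherwise, let $z$ and $z'$ be the first and last points with $\dnn\le r$, and let $q$ and $q'$ be sites nearest to them. Moving straight from $z$ to $q$ in unit time has action at most $r^2$. So $F(x,q)$ exceeds the $\dnn$-length of the part from $x$ to $z$ by at most $r^2$, and likewise for $F(y,q')$. Finally, $\nndist(q,q')$ exceeds the $\dnn$-length of the part from $z$ to $z'$ by at most $r^2$.
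\end{proof}

\section{Spanners for the Edge-Squared Metric}\label{sec:spanner}

In this section, we prove Theorem~\ref{thm:spanner}. By Theorem~\ref{thm:cms}, we may work with $\sqdist$.

\subsection{The Upper Bound}

We begin with two well-separated clusters. Let $\delta=\sqrt\eps$ and $s=\lceil\eps^{-(d-1)/4}\rceil$. The following routine covers a polytope economically.

\begin{lemma}\label{lem:net}
Let $U\subset\R^{k}$ be a nonempty polytope given by $O(s)$ inequalities, with $k$ fixed, and let $U^+$ be its $(\delta/2)$-neighborhood. One can compute a set $X$ of $O(\vol(U^+)/\delta^k)$ points, such that every point of $U$ is within $\delta$ of $X$, in time $O(s+|X|)$.
\end{lemma}

\begin{proof}
We choose chords $z_j\in U-U$ and orthonormal vectors $u_j$, for $j=1,\dots,k$. At step $j$, take an orthonormal basis of the orthogonal complement of $u_1,\dots,u_{j-1}$. Let $z_j$ be a chord that realizes the largest width of $U$ in a basis direction. Let $u_j$ be the direction of the projection of $z_j$ to this complement; it is arbitrary if the projection is zero. The width of $U$ in direction $u_j$ is then at most $\sqrt k\ip{z_j}{u_j}$. The chords, and the bounding box of $U$ with axes $u_j$, are found by $O(1)$ linear programs, each in time $O(s)$~\cite{Meg}. A grid in this box gives a set $X$ of size $O(\prod_j(1+\ip{z_j}{u_j}/\delta))$.

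The convex set $U^+$ contains a segment with vector $z_j+\delta u_j$ for each $j$, so it contains the Minkowski average of these $k$ segments. Since $z_j\in\mathrm{span}(u_1,\dots,u_j)$, this average has volume $k^{-k}\prod_j(\ip{z_j}{u_j}+\delta)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $A$ and $B$ be finite sets within distance $1/20$ of $0$ and of $e_1=(1,0,\dots,0)$, respectively. In expected time $O(s(|A|+|B|))$, one can compute a set $E\subseteq A\times B$ of expected size $O(s(|A|+|B|))$ with the following property. For every $(a,b)\in A\times B$, there is $(a^*,b^*)\in E$ with
\begin{equation}\label{eq:local}
|a-a^*|^2+|a^*-b^*|^2+|b^*-b|^2\le|a-b|^2+O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
If $|A|\le s$ or $|B|\le s$, take $E=A\times B$. Otherwise, choose uniformly random subsets $A'\subset A$ and $B'\subset B$ of size $s$, and put $A'\times B$ and $A\times B'$ into $E$. This handles every pair $(a,b)$ for which some $c\in A'\cup B'$ has
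\[
\Delta(c):=|a-c|^2+|c-b|^2-|a-b|^2\le5\eps .
\]
Call the other pairs \emph{exposed}.

\paragraph{Where exposed pairs cross.}
Let $\Pi_1$ and $\Pi_2$ be the hyperplanes with first coordinate $1/4$ and $3/4$. For $a\in A$, let $U_a$ be the set of $v\in\Pi_1$ whose other coordinates lie in $[-1,1]$ and that satisfy
\[
|c-v|^2-|a-v|^2\ \ge\ \tfrac13|c-a|^2+\delta^2\qquad\text{for all }c\in A'.
\]
These inequalities are linear in $v$. The segment $ab$ meets $\Pi_1$ at $v=a+\theta(b-a)$ with $1/5\le\theta\le1/3$, and expanding squares gives
\[
|c-v|^2-|a-v|^2=\theta\,\Delta(c)+(1-2\theta)|c-a|^2 .
\]
So $v\in U_a$ if $(a,b)$ is exposed.

\paragraph{The regions are small on average.}
If $w\in\Pi_1$ is within $\delta/2$ of $U_a$, then for all $c\in A'$,
\[
|c-w|^2-|a-w|^2\ge\tfrac13|c-a|^2-\delta|c-a|+\delta^2>0 .
\]
Thus every point of $U_a^+$ is strictly closer to $a$ than to $A'$. For a fixed $w$, the expected number of points of $A$ that are closer to $w$ than all of $A'$ is at most $|A|/s$. Integrating over a bounded part of $\Pi_1$ gives
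\[
\mathbb{E}\sum_{a\in A}\vol_{d-1}(U_a^+)=O(|A|/s).
\]
Apply Lemma~\ref{lem:net} to every nonempty $U_a$. The resulting sets $X_a\subset\Pi_1$ have expected total size $O(\delta^{-(d-1)}|A|/s)=O(s|A|)$, and they take expected time $O(s|A|)$ to compute. Define $U_b,X_b\subset\Pi_2$ for $b\in B$ symmetrically.

\paragraph{One edge per tube.}
Place grids with cells of diameter $\delta$ on $\Pi_1$ and $\Pi_2$. A \emph{tube} is a pair $(g_1,g_2)$ of grid points, one on each hyperplane. For each $a\in A$ and $w_1\in X_a$, let $w_2$ be the point where the line $aw_1$ meets $\Pi_2$. Register $a$ with the $O(1)$ tubes that satisfy $|g_1-w_1|\le5\delta$ and $|g_2-w_2|\le5\delta$. Register the points of $B$ symmetrically. By linear extrapolation, a point registered with $(g_1,g_2)$ is within $O(\delta)$ of the line $g_1g_2$.

For every tube with points from both sets, add the pair $(a^*,b^*)$ to $E$, where $a^*$ is its last point of $A$ and $b^*$ its first point of $B$ in the direction $g_2-g_1$. The time and the number of added pairs are linear in the number of registrations.

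Suppose that $(a,b)$ is exposed, and that $ab$ meets $\Pi_i$ at $v_i$. Let $g_i$ be the grid point nearest to $v_i$. Some $w_1\in X_a$ has $|w_1-v_1|\le\delta$, and then $|w_2-v_2|\le3.5\,\delta$. So $a$ is registered with $(g_1,g_2)$, and by symmetry so is $b$. The vector $g_2-g_1$ has positive inner product with every vector from $A$ to $B$. Hence the projections of $a,a^*,b^*,b$ to the line $g_1g_2$ appear in this order, and the squares of the three gaps sum to at most $|a-b|^2$. The components orthogonal to the line contribute $O(\delta^2)$, which proves~\eqref{eq:local}.
\end{proof}

We now assemble the spanner. In time $O(n\log n)$, compute a compressed quadtree of $P$ and a well-separated pair decomposition with $O(n)$ pairs and a large constant separation~\cite{CK,HP}. Cover each pair by $O(1)$ pairs of dyadic cubes, and remove duplicates and pairs with an empty cube. We obtain $O(n)$ pairs $(Q,Q')$ of cubes of equal side $\ell$ such that:
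\begin{enumerate}
\item the distance $r$ between the centers of $Q$ and $Q'$ satisfies $10\sqrt d\,\ell\le r=O(\ell)$;
\item any two distinct sites lie in the two cubes of some pair.
\end{enumerate}
By the first property, each cube occurs in $O(1)$ pairs.

For each such cube $Q$, let $R(Q)$ contain one site from every nonempty dyadic subcube whose side lies in $(\eps\ell/2,\eps\ell]$. It can be read from the quadtree in time $O(\log n+|R(Q)|)$. Its size is at most $1+2^d\beta(Q)$, where $\beta(Q)$ is the number of branching quadtree cells in $Q$ with side greater than $\eps\ell/2$. There are fewer than $n$ branching cells, and each is counted for $O(\log(2/\eps))$ cubes. Therefore $\sum_Q|R(Q)|=O(n\log(2/\eps))$.

Apply Lemma~\ref{lem:local} to $R(Q)$ and $R(Q')$ for every pair, after a similarity, and let $H$ consist of all resulting edges. Its expected size and construction time are as claimed. By repeating the construction if necessary, we can make the size bound hold with certainty.

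It remains to bound the stretch. Let $p\in Q$ and $q\in Q'$, and apply~\eqref{eq:local} to their representatives, which are within $O(\eps r)$ of them. We obtain an edge $a^*b^*$ of $H$ and a constant $C$ with
\[
|p-a^*|^2+|a^*-b^*|^2+|b^*-q|^2\le(1+C\eps)|p-q|^2 .
\]
Moreover, $|p-a^*|^2+|b^*-q|^2\le|p-q|^2/2$. By induction on $|p-q|$, it follows that
\[
\hdist(p,q)\le(1+C\eps)|p-q|^2+2C\eps\cdot|p-q|^2/2=(1+2C\eps)|p-q|^2 .
\]
Summing along a shortest path gives $\hdist\le(1+2C\eps)\sqdist$.

\subsection{The Lower Bound}

Let $k=\lfloor d/2\rfloor\ge2$ and $\eps\le1/4$. On the unit spheres of two orthogonal $k$-dimensional subspaces, choose sets $A$ and $B$ of $m=\Theta(\eps^{-(k-1)/2})$ points each, with mutual distances at least $2\sqrt\eps$. Every edge between $A$ and $B$ has weight $2$. Any other path between its endpoints has weight at least $2+4\eps>2(1+\eps)$. So a $(1+\eps)$-spanner contains all $m^2$ of these edges. For $n\ge2m$, take $\lfloor n/2m\rfloor$ distant copies of this configuration and put the remaining points far away. Then $\Omega(nm)$ edges are needed, which completes the proof of Theorem~\ref{thm:spanner}.

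\section{A $(1+\eps)$-Approximation in Fixed Dimension}\label{sec:low}

In this section, we prove Theorem~\ref{thm:low}. If $x,y\in P$, we run Dijkstra's algorithm with Fibonacci heaps on the spanner $H$. For other endpoints, we use a grid around each endpoint whose size does not depend on $n$.

Let $D=\nndist(x,y)$. By~\eqref{eq:short}, we may assume that $|x-y|>\eps\max(\dnn(x),\dnn(y))$, so that $\dnn(x)^2+\dnn(y)^2=O(D/\eps)$. Let $x'$ and $y'$ be sites nearest to $x$ and $y$, and compute
\[
W=\tfrac12\dnn(x)^2+\tfrac14\hdist(x',y')+\tfrac12\dnn(y)^2 .
\]
The triangle inequality gives $D\le W=O(D/\eps)$. Scale the input so that $W=1$. Then $\Omega(\eps)\le D\le1$ and $\dnn(x),\dnn(y)\le\sqrt2$.

\begin{lemma}\label{lem:grid}
Let $u\in\{x,y\}$. In time $O(n)+\eps^{-O(d)}$, one can compute numbers $w(u,v)\ge\nndist(u,v)$ for all $v\in P\cup\{x,y\}$, such that $w(u,v)\le F(u,v)+O(\eps^2)$ whenever $F(u,v)\le5$.
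\end{lemma}

\begin{proof}
Let $R=6/\eps$, and take a grid through $u$ with cells of diameter $\eps^7$. Keep one site from each nonempty cell that meets the ball $B(u,3R)$. On $B(u,R+1)$, the distance $\dnn'$ to the kept sites satisfies $\dnn\le\dnn'\le\dnn+\eps^7$ and is $O(1/\eps)$.

Form the complete directed graph on the grid points in $B(u,R+1)$. Add each $v\in P\cup\{x,y\}$ that lies in $B(u,R)$, with one arc from its nearest grid point. Give an arc $zz'$ the weight $|z-z'|(\dnn'(z)+|z-z'|)$, which is at least $\nndist(z,z')$. Let $w(u,v)$ be the distance in this graph, or $\infty$ if $v\notin B(u,R)$.

If $F(u,v)\le5$, take a path of duration at most $3/\eps$ and action at most $F(u,v)+\eps^2\le6$. By the Cauchy--Schwarz inequality, its Euclidean length is at most $R$. Cut it into $O(\eps^{-4})$ pieces of length at most $\eps^3$, and round their endpoints to the grid. Since $\dnn$ is $1$-Lipschitz, each resulting arc exceeds the $\dnn$-length of its piece by $O(\eps^6+\eps^7/\eps)$. The last arc, to $v$, has weight $O(\eps^6)$. The total excess is $O(\eps^2)$.
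\end{proof}

One more run of Dijkstra's algorithm computes
\[
\min\Big\{w(x,y),\ \min_{q,q'\in P}\big(w(x,q)+\tfrac14\hdist(q,q')+w(y,q')\big)\Big\}.
\]
This is at least $D$. By Lemmas~\ref{lem:ends} and~\ref{lem:grid}, it is at most $(1+O(\eps))D+O(\eps^2)=(1+O(\eps))D$. Theorem~\ref{thm:low} follows.

\section{A $(1+\eps)$-Approximation in Any Dimension}\label{sec:high}

In this section, we prove Theorem~\ref{thm:high}. The main task is to approximate $F_T(u,v)$ for a given $T\le6/\eps$. Section~\ref{sub:disc} replaces an optimal schedule by a step function. Section~\ref{sub:steiner} uses such step functions to find Steiner points near an optimal path, and Section~\ref{sub:graph} connects them.

Let $K=\lceil1/\sqrt\eps\rceil$ and $m=\lceil T\rceil$. Divide $[0,T]$ at times $0=t_0<\dots<t_m=T$ into $m$ \emph{blocks} of equal length $\Lambda\le1$. If $m\ge2$, then $\Lambda>1/2$. For the analysis, fix an optimal pair $(\gamma,p)$. Write $E=F_T(u,v)$ for its action and $E_I$ for its action on a block $I$.

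\subsection{Discretizing a Schedule}\label{sub:disc}

Let $\rho^2=|\gamma'|^2+\dnn(\gamma)^2$. Since $|\gamma''|=\dnn(\gamma)$, we have $|(\rho^2)'|\le4\dnn(\gamma)|\gamma'|\le2\rho^2$. So $\rho$ varies by a factor of at most $e$ on a block $I$, and its maximum $\rho_I$ there satisfies
\begin{equation}\label{eq:rho}
\Lambda\rho_I^2=O(E_I).
\end{equation}

For $k\ge1$, divide $I$ into $k$ equal parts at times $s_0<\dots<s_k$. A schedule is a \emph{$k$-step function on $I$} if its value at $t\in I$ depends only on which $s_i$ is closest to $t$. Let $p^{I,k}$ be the schedule that takes the value $p(s_i)$ at the times of $I$ closest to $s_i$, and that agrees with $p$ outside $I$. The next lemma shows that the error of this replacement is of second order.

\begin{lemma}\label{lem:step}
We have $\act(\gamma,p^{I,k})-E=O(E_I/k^2)$.
\end{lemma}

\begin{proof}
Let $\tau=\Lambda/k$ and $\varphi(t)=\dnn(\gamma(t))^2$, and let
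\[
S=\tau\big(\tfrac12\varphi(s_0)+\varphi(s_1)+\dots+\varphi(s_{k-1})+\tfrac12\varphi(s_k)\big).
\]
For $s\in I$, put $\psi_s(t)=|\gamma(t)-p(s)|^2$. Then $\psi_s\ge\varphi$, with equality at $t=s$. On $I$ we have $|\gamma-p(s)|\le2\rho_I$, so $\psi_s'$ and $\psi_s''$ are $O(\rho_I^2)$.

Expand $\psi_{s_i}$ around $s_i$. The linear term integrates to zero for $0<i<k$, and to $O(\tau^2\rho_I^2)$ for $i\in\{0,k\}$. Hence
\[
\int_I|\gamma-p^{I,k}|^2\le S+O\big((k\tau^3+\tau^2)\rho_I^2\big).
\]
Next, let $s\in[s_i,s_{i+1}]$. The value $\varphi(s)=\psi_s(s)$ is within $O(\tau^2\rho_I^2)$ of the linear interpolation of $\psi_s(s_i)$ and $\psi_s(s_{i+1})$. That interpolation is at least the linear interpolation of $\varphi(s_i)$ and $\varphi(s_{i+1})$. Integrating over $s$ gives $S\le\int_I\varphi+O(k\tau^3\rho_I^2)$. Since $k\tau^3+\tau^2\le2\Lambda/k^2$, the lemma follows from~\eqref{eq:rho}.
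\end{proof}

Optimality turns this bound on the action into a bound on the path. For any schedule $\tilde p$, we have $\gamma_{\tilde p}-\gamma=G(\tilde p-p)$ and $\act(\gamma_{\tilde p},\tilde p)\ge E$. So~\eqref{eq:pyth} gives
\begin{equation}\label{eq:stable}
\|G(\tilde p-p)\|^2\le2\big(\act(\gamma,\tilde p)-E\big).
\end{equation}

\begin{lemma}\label{lem:decay}
If $t$ is at distance $D$ from $I$, then $|G(p^{I,k}-p)(t)|=O(e^{-D}\sqrt{E_I}/k)$.
\end{lemma}

\begin{proof}
Let $\xi=G(p^{I,k}-p)$. For all $t$, we have $|\xi(t)|^2=\int_0^t2\ip{\xi}{\xi'}\le\|\xi\|^2$, which is $O(E_I/k^2)$ by~\eqref{eq:stable} and Lemma~\ref{lem:step}. To the left of $I$, the function $\xi$ is a multiple of $\sinh t$, and to the right it is a multiple of $\sinh(T-t)$. This gives the factor $e^{-D}$.
\end{proof}

\subsection{Construction of Steiner Points}\label{sub:steiner}

By Lemma~\ref{lem:decay}, a coarse description of distant blocks suffices to locate $\gamma(t_j)$. Fix $0<j<m$, and let $D_{I,j}$ be the distance from $t_j$ to the block $I$. Call $I$ \emph{near} if $D_{I,j}\le2\ln(1/\eps)$, and \emph{far} otherwise. Consider the schedules $\hat p$ that are $k_I$-step functions on every near block $I$, where
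\[
k_I=\lceil Ke^{-D_{I,j}/2}\rceil,
\]
and that take one common value on all far blocks. Such a schedule is described by $O(K+\log(1/\eps))=O(K)$ sites. Let $Z_j$ be the set of all resulting points $\gamma_{\hat p}(t_j)$, so that $|Z_j|=n^{O(K)}$. Let $Z_0=\{u\}$ and $Z_m=\{v\}$. These sets are defined without reference to $(\gamma,p)$.

\begin{lemma}\label{lem:steiner}
There are points $z_j\in Z_j$ with $\sum_j|z_j-\gamma(t_j)|^2=O(\eps E)$.
\end{lemma}

\begin{proof}
We may assume that $m\ge2$. For $0<j<m$, let $\hat p$ equal $p^{I,k_I}$ on each near block $I$ and $p(t_j)$ on the far blocks. Put $z_j=\gamma_{\hat p}(t_j)$, so that $z_j-\gamma(t_j)=G(\hat p-p)(t_j)$.

By Lemma~\ref{lem:decay}, the near blocks contribute $O(K^{-1}\sum_Ie^{-D_{I,j}/2}\sqrt{E_I})$ to this difference. By the Cauchy--Schwarz inequality, the square of their contribution is $O(\eps\sum_Ie^{-D_{I,j}/2}E_I)$. The sum over $j$ is $O(\eps E)$.

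For all $s$, we have $|p(s)-p(t_j)|\le(T+2)\max\rho=O(\sqrt E/\eps)$ by~\eqref{eq:rho}. Since $G(s,t)\le e^{-|s-t|}$, the far blocks contribute $O(\eps^2\cdot\sqrt E/\eps)$. There are $O(1/\eps)$ indices $j$, so the squares of these contributions also sum to $O(\eps E)$.
\end{proof}

\subsection{The Approximation Graph}\label{sub:graph}

The \emph{approximation graph} has layers $Z_0,\dots,Z_m$ and an arc from every $z\in Z_{j-1}$ to every $z'\in Z_j$. The weight of the arc is the least action of a path from $z$ to $z'$ on $[t_{j-1},t_j]$, over all schedules that are $K$-step functions on this block. There are $n^{K+1}$ such schedules, and for each of them~\eqref{eq:green} gives the least action in closed form.

\begin{lemma}\label{lem:graph}
The distance from $u$ to $v$ in the approximation graph lies between $E$ and $(1+O(\eps))E$.
\end{lemma}

\begin{proof}
The weight of a path in the graph is the action of some $(u,v)$-path and schedule, so it is at least $E$. For the upper bound, let $\tilde p$ equal $p^{I,K}$ on every block $I$. Summing Lemma~\ref{lem:step} over the blocks and applying~\eqref{eq:stable}, we get
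\[
\act(\gamma,\tilde p)\le(1+O(\eps))E,\qquad \|G(\tilde p-p)\|^2=O(\eps E).
\]
Let $\xi$ be the piecewise linear function with $\xi(t_j)=z_j-\gamma(t_j)$, where $z_j$ is given by Lemma~\ref{lem:steiner}. Then $\|\xi\|^2=O(\eps E)$, and by~\eqref{eq:pyth},
\[
\act(\gamma+\xi,\tilde p)=\act(\gamma_{\tilde p},\tilde p)+\tfrac12\|\xi-G(\tilde p-p)\|^2\le\act(\gamma,\tilde p)+O(\eps E).
\]
The weight of the path $z_0,\dots,z_m$ is at most $\act(\gamma+\xi,\tilde p)$.
\end{proof}

To estimate $F(u,v)$, apply Lemma~\ref{lem:graph} to every $T=(\eps/4)(1+\eps)^i\le6/\eps$ with $i\ge0$, and take the minimum of the results and of $\lambda(u,v)$. This estimate is at least $\nndist(u,v)$, and we claim that it is at most $(1+O(\eps))F(u,v)$. If $|u-v|\le\eps\dnn(u)$, the claim follows from~\eqref{eq:short}. Otherwise, for $T<\eps/4$ we have $F_T(u,v)\ge|u-v|^2/(2T)\ge\lambda(u,v)$. Any $T\in[\eps/4,3/\eps]$ can be rounded up to one of the chosen values at the cost of a factor $1+\eps$. This proves the claim.

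Substitute these estimates for the $2n+1$ values of $F$ in Lemma~\ref{lem:ends}, and compute all distances between sites in time $O(n^3)$ using Theorem~\ref{thm:cms}. Every vector in the computation is a combination of $O(K)$ input points. So after computing all inner products of input points in time $O(dn^2)$, the algorithm takes time $\eps^{-O(1)}n^{O(K)}=n^{O(K)}$. This proves Theorem~\ref{thm:high}.

\section{Hardness in High Dimensions}\label{sec:hard}

In this section, we prove Theorem~\ref{thm:hard}. A \emph{$2$-CSP} consists of variables with values in an alphabet $\Sigma$, and of $m$ constraints, each of which lists the allowed pairs of values for two distinct variables. We may assume that every list is nonempty. Let $\deg w$ be the number of constraints that involve the variable $w$, and let $\nu$ be the least number of constraints violated by an assignment.

We build a point set in which a shortest path must pass $m$ groups of sites in order, choosing an allowed pair from each group. Consistent choices attract the path in the same direction, and this makes it shorter.

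\subsection{The Construction}

Let $h=1/(3m)$ and $\eta^2=h/8$. There are \emph{slots} $i=0,\dots,3m$, and the slots $m+1,\dots,2m$ correspond to the constraints. Take orthonormal vectors $e_1$, $e_2$, $f_i$ for each slot $i$, and $g_{w,\sigma}$ for each variable $w$ and value $\sigma$. If slot $i$ is a constraint on $w$ and $w'$, it has one \emph{code}
\[
c=\frac{g_{w,\sigma}}{\sqrt{\deg w}}+\frac{g_{w',\sigma'}}{\sqrt{\deg w'}}+\sqrt{2-\frac1{\deg w}-\frac1{\deg w'}}\ f_i
\]
for each allowed pair $(\sigma,\sigma')$. Every other slot has the single code $\sqrt2f_i$. All codes have $|c|^2=2$. For each code $c$ of slot $i$, the set $P$ contains the site
\[
ih\,e_1+10\,e_2+\eta\,c .
\]
The endpoints are $x=0$ and $y=e_1$. Let $D$ be their nearest neighbor distance. The straight segment shows that $D\le11$.

Apply the same construction to the trivial instance that has the same variables and constrained pairs, a one-letter alphabet, and no forbidden pair. This gives a set $P_0$ with one code $c_i^0$ in each slot, and a distance $D_0\le11$. Put $\kappa_{ij}=\ip{c_i^0}{c_j^0}$. Then $\sum_j\kappa_{ij}\le4$ for every $i$. For codes $c$ and $c'$ of $P$ in slots $i$ and $j$, we have $0\le\ip{c}{c'}\le\kappa_{ij}$. If $i\ne j$, then $\kappa_{ij}-\ip{c}{c'}$ is the sum of $1/\deg w$ over the shared variables $w$ on which $c$ and $c'$ disagree.

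\subsection{The Gap}

\begin{lemma}\label{lem:gap}
If $\nu=0$, then $D\le D_0$. In general, $D\ge D_0+\alpha\nu/m^3$ for an absolute constant $\alpha>0$.
\end{lemma}

\begin{proof}
If $\nu=0$, then $P$ contains a copy of $P_0$ under an isometry that fixes $x$ and $y$. Additional sites cannot increase the distance.

For the second statement, note that $\dnn(x)\ge10$. So $\dnn\ge8$ on every path from $x$ of $\dnn$-length at most $12$, and such a path can be traversed with speed $\dnn$ in finite time. Hence $D=\inf_TF_T(x,y)$. It suffices to bound $F_T(x,y)$ from below when it is at most $12$. Let $(\gamma,p)$ be an optimal pair for such a $T$, and let $i(t)$ and $c(t)$ be the slot and code of $p(t)$.

\paragraph{The path advances steadily.}
The action is at least $1/(2T)$, and the $e_2$-coordinate alone contributes $100\tanh(T/2)$. Therefore $1/24\le T\le1/4$. Let $b(t)=\ip{\gamma(t)}{e_1}$. By~\eqref{eq:green}, we have $0\le b\le1$, and so $|b''|=|b-i(t)h|\le1$. The mean of $b'$ is $1/T$. Thus $3\le b'\le25$.

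\paragraph{Every constraint is visited.}
Let $\tau$ be the largest total time that $p$ spends in one slot. The component of $\gamma$ orthogonal to $e_1$ and $e_2$ is $\eta\,Gc(\cdot)$. Up to terms that are the same for all sites, the squared distance from $\gamma(t)$ to the site with slot $i$ and code $c'$ is therefore
\begin{equation}\label{eq:choice}
(b(t)-ih)^2-2\eta^2\int_0^TG(s,t)\ip{c'}{c(s)}\,ds .
\end{equation}
Since $0\le G\le1/4$ and $\sum_j\kappa_{ij}\le4$, the subtracted term lies in $[0,h\tau/4]$.

The site $p(t)$ minimizes~\eqref{eq:choice}, and some slot is within $h/2$ of $b(t)$. So $(b(t)-i(t)h)^2\le(h^2+h\tau)/4$. As $b'\ge3$, this gives $9\tau^2\le h^2+h\tau$, and hence $\tau\le h/2$. The subtracted term in~\eqref{eq:choice} is thus at most $h^2/8$. It follows that $i(t)=i$ throughout the interval
\[
J_i=\{t:|b(t)-ih|\le h/4\},
\]
because all other slots have $(b(t)-jh)^2\ge9h^2/16$ there. If $i$ is a constraint, then $|J_i|\ge h/50$, and $1/4\le b\le3/4$ on $J_i$. Such times are at least $1/100$ away from $0$ and $T$, so $G(s,t)\ge10^{-4}$ for any two of them.

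\paragraph{Disagreements cost action.}
Let $p^0$ be the schedule in $P_0$ that follows the slots $i(t)$. Its least action is at least $D_0$. The schedules $p$ and $p^0$ agree in the first two coordinates, and all codes have the same norm. So~\eqref{eq:zero} gives
\begin{equation}\label{eq:gap}
F_T(x,y)\ \ge\ D_0+\frac{\eta^2}{2}\iint G(s,t)\big(\kappa_{i(s)i(t)}-\ip{c(s)}{c(t)}\big)\,ds\,dt ,
\end{equation}
and the integrand is nonnegative.

Choose any time $s_i\in J_i$ for each constraint $i$. The codes $c(s_i)$ propose $\deg w$ values for each variable $w$. Assign to $w$ a most frequent proposal, and let $n_w$ be the number of proposals that differ from it. Every violated constraint made such a differing proposal, so $\sum_wn_w\ge\nu$. Also, each proposal for $w$ disagrees with at least $n_w$ others. Summing over ordered pairs of distinct constraints,
\[
\sum_{i\ne j}\big(\kappa_{ij}-\ip{c(s_i)}{c(s_j)}\big)\ \ge\ \sum_w\frac{n_w\deg w}{\deg w}\ \ge\ \nu .
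\]
Average this inequality over independent uniform choices of $s_i\in J_i$. It shows that the integral in~\eqref{eq:gap} is at least $10^{-4}(h/50)^2\nu$. Since $\eta^2=h/8$ and $h=1/(3m)$, the lemma follows.
\end{proof}

The construction has $n=O(m|\Sigma|^2)$ and $d=O(m|\Sigma|)$. Because $\dnn\ge8$ on all relevant paths, moving every site by at most $\theta$ changes $D$ and $D_0$ by a factor $1\pm O(\theta)$. We may take $\theta$ to be a small multiple of $m^{-3}$. As each site has at most five nonzero coordinates, $O(\log m)$ bits per coordinate suffice.

Now run an approximation algorithm on both $P$ and $P_0$. With $\eps$ a small multiple of $m^{-3}$, Lemma~\ref{lem:gap} lets us decide whether $\nu=0$. Graph $3$-coloring is a $2$-CSP, so this proves the first part of Theorem~\ref{thm:hard}. For the second part, we use the following result.

\begin{theorem}[Bafna, Karthik and Minzer~\cite{BKM}]\label{thm:bkm}
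Under ETH, there is a constant $C_0$ with the following property. For $2$-CSPs with $k$ variables and $O(k)$ constraints, no algorithm distinguishes satisfiable instances from those in which every assignment satisfies at most half of the constraints in time $f(k)\,|\Sigma|^{k/\log^{C_0}k}$, for any computable $f$.
\end{theorem}

In the second case $\nu\ge m/2$, so $D\ge(1+\Omega(k^{-2}))D_0$. It therefore suffices to take $\eps$ to be a small multiple of $k^{-2}$. An algorithm as in Theorem~\ref{thm:hard}, with $C=C_0+1$, would distinguish the two cases in time $f'(k)\,|\Sigma|^{O(k/\log^{C_0+1}k)}$. This contradicts Theorem~\ref{thm:bkm}, and Theorem~\ref{thm:hard} is proved.

\section{Discussion}

In high dimensions, the nearest neighbor distance is easy to compute between sites and hard to compute between arbitrary points. Under ETH, the best exponent of $n$ for a $(1+\eps)$-approximation is $1/\sqrt\eps$ up to a polylogarithmic factor. That factor comes entirely from Theorem~\ref{thm:bkm}; our reduction loses only a constant.

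In fixed dimension, we have determined the exponent of $1/\eps$ in the size of spanners only up to an additive $1/4$ for even $d$, and $1/2$ for odd $d$. The lower bound concerns spanners, and it does not exclude a faster algorithm for a single distance. It would also be interesting to make the construction deterministic, and to decide whether the distance between arbitrary points can be approximated in time polynomial in $n$ and $\log(1/\eps)$ when $d$ is fixed.

\begin{thebibliography}{99}

\bibitem{AFM} S.~Arya, G.~D. da~Fonseca, and D.~M. Mount. Near-optimal $\eps$-kernel construction and related problems. In \emph{SoCG}, 2017. arXiv:1703.10868.

\bibitem{BKM} M.~Bafna, Karthik~C.~S., and D.~Minzer. Near optimal constant inapproximability under ETH for fundamental problems in parameterized complexity. In \emph{STOC}, 2025.

\bibitem{BH} G.~Barequet and S.~Har-Peled. Efficiently approximating the minimum-volume bounding box of a point set in three dimensions. \emph{J. Algorithms}, 38:91--109, 2001.

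\bibitem{CK93} P.~B. Callahan and S.~R. Kosaraju. Faster algorithms for some geometric graph problems in higher dimensions. In \emph{SODA}, 1993.

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42:67--90, 1995.

\bibitem{Chan} T.~M. Chan. Applications of Chebyshev polynomials to low-dimensional computational geometry. In \emph{SoCG}, 2017.

\bibitem{CMS} T.~Chu, G.~L. Miller, and D.~R. Sheehy. Exact computation of a manifold metric, via Lipschitz embeddings and shortest paths on a graph. In \emph{SODA}, pages 411--425, 2020. arXiv:1709.07797.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{CFM} M.~B. Cohen, B.~T. Fasy, G.~L. Miller, A.~Nayyeri, D.~R. Sheehy, and A.~Velingker. Approximating nearest neighbor distances. In \emph{WADS}, 2015. arXiv:1502.08048.

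\bibitem{GLRSW} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Almost optimal time lower bound for approximating parameterized clique, CSP, and more, under ETH. arXiv:2404.08870, 2024.

\bibitem{HP} S.~Har-Peled. \emph{Geometric Approximation Algorithms}. American Mathematical Society, 2011.

\bibitem{LS} H.~Le and S.~Solomon. Truly optimal Euclidean spanners. In \emph{FOCS}, 2019. arXiv:1904.12042.

\bibitem{Meg} N.~Megiddo. Linear programming in linear time when the dimension is fixed. \emph{J. ACM}, 31:114--127, 1984.

\end{thebibliography}

\end{document}
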